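\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\newcommand{\ol}{\overline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Murphy's law for varieties with $\CC^*$ action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localization expresses the Gromov-Witten invariants of a variety with a $\CC^*$ action through moduli spaces of broken orbits. We determine which singularities these spaces can have. Already for Fano manifolds with finitely many fixed points, every singularity occurs on the space of broken orbits, every reduced equidimensional singularity occurs on its main component, and every normal singularity occurs on the normalized Chow quotient.
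\end{abstract}

\maketitle

\section{Introduction}

When a torus acts on a smooth projective variety $X$, integrals over the moduli space of stable maps to $X$ can be evaluated on its fixed locus. M.~Kontsevich introduced this method in \cite{kontsevich}, and T.~Graber and R.~Pandharipande extended it to virtual classes in \cite{gp}. It is most effective when the action is \emph{strong}, meaning that only finitely many orbits have dimension at most one. The components of the fixed locus are then finite quotients of products of moduli spaces of curves (see \cite{ls}).

An action of $\CC^*$ is almost never strong. A.~Musta\c{t}\u{a} and A.~Musta\c{t}\u{a} showed in \cite{mm} that in this case the fixed locus is assembled from stable maps to $X^{\CC^*}$ and from moduli spaces $M_{\omega,2}$ of chains of orbits. The principal one, which we denote by $M(X)$, parametrizes chains running from the source to the sink. They constructed it as an iterated fibre product of weighted blow-ups of the GIT quotients of $X$. The closure $M^0(X)\subset M(X)$ of the locus of unbroken orbits has the same normalization as the Chow quotient of $X$, after passing to coarse spaces.

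All the factors in this fibre product are smooth stacks, so one may ask how much regularity survives in $M(X)$ and $M^0(X)$. G.~Occhetta and L.~E.~Sol\'a Conde proved a smoothness theorem for Chow quotients of convex varieties \cite{os}. Together with E.~Romano and J.~Wi\'sniewski they also found a smooth variety with singular Chow quotient \cite[Example 6.1]{orsw}. For tori of large rank, arbitrary singularities are known to appear on boundary strata of quotients of Grassmannians, through Mn\"ev's theorem (\cite{lafforgue}, \cite{kt}). R.~Vakil found the same behaviour in many moduli spaces, including spaces of stable maps of large genus, and named it Murphy's law \cite{vakil}.

We give a complete answer for $\CC^*$. Following \cite{vakil}, a \emph{singularity type} is a class of pointed schemes, here of finite type over $\CC$, under the equivalence relation generated by smooth morphisms.

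\begin{theorem}\label{thmA}
Let $S$ be an affine scheme of finite type over $\CC$. There is a Fano manifold $X$ of Picard number two, with a $\CC^*$ action having finitely many fixed points, such that $M(X)$ contains $S\times\AA^a\times(\CC^*)^4$ as an open subscheme for some $a$. If $S$ is a complete intersection in an affine space, then $X$ can be chosen so that $[M(X)]^{vir}$ restricts to the fundamental class of this subscheme.
\end{theorem}

In particular every stable birational type is represented by a component of $M(X)$ which appears with multiplicity one in the virtual class. The components given by Theorem \ref{thmA} consist of broken orbits only. Discarding them does not remove the singularities.

\begin{theorem}\label{thmB}
Let $V$ be a reduced equidimensional scheme of finite type over $\CC$, and let $o\in V$ be a closed point. There is a Fano manifold $X$ of Picard number two, with a $\CC^*$ action having finitely many fixed points, such that the singularity type of $(V,o)$ occurs on $M^0(X)$ at a point without automorphisms. If $V$ is normal, this type also occurs on the normalized Chow quotient of $X$.
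\end{theorem}

The hypotheses on $V$ cannot be weakened, because $M^0(X)$ is reduced and irreducible. Both theorems come from one construction, with the following features:
\begin{itemize}
\item $X$ is an explicit projective bundle over a projective space, built from any list of polynomials $g_i(v,s,t)$;
\item an open part of $M(X)$ has equations congruent to the $g_i$ modulo $(s^k,t^k)$, where $s$ and $t$ smooth the nodes of a chain of three orbits and $k$ is as large as we wish;
\item $X$ deforms equivariantly to a variety with a strong torus action.
\end{itemize}
Theorem \ref{thmB} then follows from a form of Newton's lemma which goes back to J.-C.~Tougeron \cite{tougeron} and R.~Elkik \cite{elkik}.

These results are negative in nature, and we do not obtain a new formula for Gromov-Witten invariants. They show that positivity of $X$ and finiteness of its fixed locus place no restriction on the local geometry of the building blocks in \cite{mm}. By the last item above, the same is true even when the invariants of $X$ are given by classical graph sums.

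Section 2 recalls the space of broken orbits and describes a chart for it when the target is a product of projective spaces. In section 3 we construct $X$ and find the equations of $M(X)$. Section 4 treats the main component and the Chow quotient. The last section is concerned with the virtual class and the invariants.

\section{The space of broken orbits}

Let $X$ be a smooth connected projective variety with a $\CC^*$ action whose generic stabilizer is trivial. The \emph{source} and the \emph{sink} are the fixed components containing $\lim_{z\to0}z\cdot p$ and $\lim_{z\to\infty}z\cdot p$ for general $p\in X$. For any point $p$ which is not fixed, the \emph{orbit map} $z\mapsto z\cdot p$ extends to $\PP^1$. Let $\beta$ be the class of the general orbit map.

\begin{definition}
A \emph{broken orbit} is a two-pointed stable map whose domain is a chain of copies of $\PP^1$, with the point $\infty$ of each glued to the point $0$ of the next, such that:
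\begin{itemize}
\item[(1)] the restriction to each component is an orbit map;
\item[(2)] the marked points are the point $0$ of the first component and the point $\infty$ of the last, and they map to the source and the sink respectively.
\end{itemize}
\end{definition}

By \cite[Section 3]{mm}, the broken orbits form an open and closed substack $M(X)$ of $\ol M_{0,2}(X,\beta)^{\CC^*}$. Those with irreducible domain are the orbit maps of the points in a dense open subset of $X$. They thus form an irreducible open substack of $M(X)$. Its closure $M^0(X)$, with the reduced structure, is the \emph{main component}. The \emph{Chow quotient} is the closure of the set of general orbit closures in the Chow variety of $X$.

\begin{lemma}\label{chow}
The coarse space of $M^0(X)$ and the Chow quotient have the same normalization.
\end{lemma}

\begin{proof}
The assignment $f\mapsto f_*[C]$ defines a proper birational morphism from the normalization of the coarse space to the Chow quotient. The support of $f_*[C]$ determines the orbits in the chain, and the flow determines their order. So the cycle determines the broken orbit, and the morphism is finite.
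\end{proof}

\subsection{A chart for a product of projective spaces}

\begin{notation}\label{notY}
Fix integers $n\geq2$ and $N\geq n+2$, and a finite set $W$ of integers containing $0$, with least element $w_-<0$ and greatest element $w_+>0$. Let $Y=\PP^{N+1}\times\PP^{|W|-1}$, with coordinates $x_u$ for $-1\leq u\leq N$ and $y_w$ for $w\in W$. We let $\lambda\in\CC^*$ multiply $x_u$ by $\lambda^u$ and $y_w$ by $\lambda^w$. There are finitely many fixed points, and the rational functions
\[ \varphi_u=x_u\,x_0^{u-1}\,x_1^{-u} \]
are invariant.

Let $B$ be the smooth irreducible variety with coordinates $s,t,(\xi_u),(\eta_w)$, subject to
\[ \xi_{-1}=\xi_0=\xi_1=\xi_{n+1}=\eta_0=1,\qquad \xi_n\,\xi_N\,\eta_{w_-}\,\eta_{w_+}\neq0. \]
Its dimension is $N+|W|-1=\dim Y-1$.
\end{notation}

Let $\cC$ be the blow-up of $B\times\PP^1$ along the disjoint loci $\{s=0,\ z=0\}$ and $\{t=0,\ z=\infty\}$, where $z$ is the coordinate on $\PP^1$. We mark the strict transforms of $\{z=0\}$ and $\{z=\infty\}$. Each fibre of $\cC\to B$ is a chain. It has a \emph{middle component} with coordinate $z$. This is preceded by a component with coordinate $z/s$ when $s=0$, and followed by one with coordinate $tz$ when $t=0$. Define $f:\cC\dashrightarrow Y$ by
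\begin{equation}\label{family}
\begin{aligned}
x_u&=\xi_u\,s^{\max(-u,0)}\,t^{\max(u-n,0)}\,z^u,\\
y_w&=\eta_w\,s^{\max(-w,0)}\,t^{\max(w,0)}\,z^w.
\end{aligned}
\end{equation}

\begin{lemma}\label{chart}
The map $f$ is a family of broken orbits without automorphisms, and the induced morphism $B\to M(Y)$ is an open immersion.
\end{lemma}

\begin{proof}
The blow-up is covered by four charts. Apart from the $\xi_u$ and $\eta_w$, their coordinates are
\[ (s,t,z/s),\qquad (t,z,s/z),\qquad (s,1/z,tz),\qquad (s,t,1/(tz)). \]
On these charts, divide the two tuples in \eqref{family} by
\[ (x_{-1},y_{w_-}),\qquad (x_0,y_0),\qquad (x_n,y_0),\qquad (x_N,y_{w_+}) \]
respectively. All the resulting ratios are regular, so $f$ is a morphism. It is equivariant for the scaling of $z$, and it sends the marked points to the source and the sink. We have
\begin{equation}\label{coordinates}
z/s=x_0/x_{-1},\qquad z=x_1/x_0,\qquad tz=\xi_n\,x_{n+1}/x_n.
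\end{equation}
Hence the components of a fibre map birationally onto distinct orbit closures, and each fibre is a broken orbit without automorphisms.

A point of $B$ is determined by its stable map. Indeed, on the middle component
\begin{equation}\label{values}
\varphi_{-1}=s,\qquad \varphi_u=\xi_u\ \ (2\leq u\leq n),\qquad \varphi_{n+1}=t.
\end{equation}
The points $z/s=1$ and $tz=1$ of the fibre are then identified by \eqref{coordinates}. The image of the first gives the $\eta_w$ with $w<0$. The image of the second gives the $\eta_w$ with $w>0$ and the $\xi_u$ with $u>n$.

Since $Y$ is convex, the maps without automorphisms form a smooth quasi-projective open subset of $\ol M_{0,2}(Y,\beta)$ \cite[Theorem 2]{fp}. The fixed locus of this subset is smooth. Let $F$ be its connected component containing the image of $B$. At an orbit map $h:\PP^1\to Y$, the tangent space of $F$ is $H^0(h^*T_Y)^{\CC^*}/\CC\, z\partial_z$. An invariant section is determined by its value at $z=1$, so $\dim F\leq\dim Y-1=\dim B$. The injective morphism $B\to F$ is therefore birational, and by Zariski's Main Theorem it is an open immersion.
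\end{proof}

\section{A construction of varieties with prescribed broken orbits}

In this section we fix integers $c,k\geq1$ and arbitrary polynomials
\[ g_1,\dots,g_c\in\CC[v_1,\dots,v_r,s,t]. \]

\begin{notation}\label{notX}
Let $n=r+2$. The denominators of the $\varphi_u$ involve only $x_0$ and $x_1$. We can thus choose an integer $e\geq c+k$ so large that
\[ P_i=x_0^{e-i}\,x_1^{e+i}\;g_i(\varphi_2,\dots,\varphi_{r+1},\varphi_{-1},\varphi_{n+1}) \]
is a polynomial for $1\leq i\leq c$. It has degree $d=2e$ and weight $e+i$, where $x_u$ has weight $u$. Choose $N\geq\max(cd,n+2)$, and let $W$ consist of $0$ and the integers
\[ w(i,u)=e+i-du,\qquad 1\leq i\leq c,\quad -1\leq u\leq N. \]
These are distinct and nonzero, because $0<e+i<d$. We abbreviate $y_{w(i,u)}$ and $\eta_{w(i,u)}$ to $y_{i,u}$ and $\eta_{i,u}$.

Take $Y$ and $B$ as in Notation \ref{notY}. Setting $v_j=\xi_{j+1}$, we write $B=\AA^{r+2}\times B_0$. The first factor has coordinates $(v,s,t)$, and $B_0\cong\AA^a\times(\CC^*)^4$ carries the remaining ones.
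\end{notation}

\begin{definition}\label{defX}
Let $X\subset Y$ be the zero scheme of the forms
\[ F_i=P_i(x)\,y_0+\sum_{u=-1}^{N}x_u^d\,y_{i,u},\qquad 1\leq i\leq c. \]
\end{definition}

Each $F_i$ has bidegree $(d,1)$ and weight $e+i$. So $X$ is invariant and has finitely many fixed points.

\begin{lemma}\label{fano}
The variety $X$ is a projective bundle over $\PP^{N+1}$ and a Fano manifold of Picard number two. Its generic stabilizer is trivial. It has the same source, sink and class $\beta$ as $Y$.
\end{lemma}

\begin{proof}
On the open set $\{x_u\neq0\}$ the equations can be solved for $y_{1,u},\dots,y_{c,u}$. Thus $X$ is the projectivization of a vector bundle of rank $1+c(N+1)$ on $\PP^{N+1}$, and $H_2(X)\cong H_2(Y)$. By adjunction
\[ \omega_X^{-1}=\cO_X\big(N+2-cd,\ 1+c(N+1)\big), \]
which is ample. The generic stabilizer is already trivial on $\PP^{N+1}$.

The source of $Y$ is the point whose only nonzero coordinates are $x_{-1}$ and $y_{1,N}$. At the sink they are $x_N$ and $y_{c,-1}$. Both points lie on $X$. As $X$ is irreducible, these four coordinates are nonzero at a general point of $X$, which proves the last assertion.
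\end{proof}

\begin{proposition}\label{equations}
There are regular functions $\rho_i,\sigma_i$ on $B$ such that the zero scheme $Z_G\subset B$ of
\[ G_i=g_i(v,s,t)+s^k\rho_i+t^k\sigma_i,\qquad 1\leq i\leq c, \]
is an open subscheme of $M(X)$. The points of $Z_G$ with irreducible domain are those where $st\neq0$, and $Z_G$ is smooth at these points.
\end{proposition}

\begin{proof}
The stack $\ol M_{0,2}(X,\beta)$ is the closed substack of $\ol M_{0,2}(Y,\beta)$ over which the pullbacks of the $F_i$ vanish. Its fixed locus is its intersection with the fixed locus of $\ol M_{0,2}(Y,\beta)$. By Lemmas \ref{chart} and \ref{fano}, it remains to find the largest closed subscheme of $B$ over which all $f^*F_i$ vanish.

Let $\theta_i=f^*(x_0^{e-i}x_1^{e+i}y_0)$. Substituting \eqref{family} and using \eqref{values}, we get $f^*F_i=G_i\,\theta_i$ with
\begin{equation}\label{Gi}
G_i=g_i(v,s,t)+\sum_{u\geq1}\varphi_u^d\,\eta_{i,u}\,s^{du-e-i}+\sum_{u\leq0}\varphi_u^d\,\eta_{i,u}\,t^{e+i-du}.
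\end{equation}
Here $\varphi_u=\xi_us^{\max(-u,0)}t^{\max(u-n,0)}$ is regular on $B$. The displayed exponents of $s$ are at least $e-c\geq k$, and those of $t$ are greater than $e$. So $G_i$ has the stated form.

The section $\theta_i$ generates $f^*\cO(d,1)$ on the open subset $B\times\CC^*\subset\cC$, which is faithfully flat over $B$. Hence after any base change, $f^*F_i$ vanishes if and only if $G_i$ does. This proves the first assertion.

A fibre of $\cC$ is irreducible exactly when $st\neq0$. The coordinate $\eta_{i,0}$ occurs only in $G_i$, where it appears linearly with coefficient $t^{e+i}$. Therefore $Z_G$ is smooth where $t\neq0$.
\end{proof}

\begin{corollary}\label{open}
Let $S\subset\AA^r$ be the subscheme defined by $f_1,\dots,f_m$. Take $g=(s,t,f_1,\dots,f_m)$ and $k=2$. Then $S\times B_0$ is an open subscheme of $M(X)$.
\end{corollary}

\begin{proof}
We have
\[ \begin{pmatrix}G_1\\ G_2\end{pmatrix}=\begin{pmatrix}1+s\rho_1&t\sigma_1\\ s\rho_2&1+t\sigma_2\end{pmatrix}\begin{pmatrix}s\\ t\end{pmatrix}. \]
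The square matrix is invertible on an open set containing $\{s=t=0\}$. On this set the $G_i$ generate the ideal $(s,t,f_1,\dots,f_m)$.
\end{proof}

This is the first assertion of Theorem \ref{thmA}. The second is Proposition \ref{virtual} below.

\section{The singularities of the main component}

To place a given singularity on $M^0(X)$, we will present it as the closure of a smooth complete intersection in $\{st\neq0\}$. We then need to know that the terms of high order in Proposition \ref{equations} do not change this closure. The following lemma is a variant of the results of \cite{tougeron} and \cite{elkik}, and we include its proof.

\begin{lemma}\label{newton}
Let $R=\CC[[T_1,\dots,T_q]]$ and let $s$ be one of the variables. Let $g$ be a column of $c$ polynomials, and let $\mathfrak j\subset R$ be the ideal of $c\times c$ minors of its Jacobian matrix $J$. Assume that $s^l\in\mathfrak j+(g)$ and $k\geq2l+2$. Then for every $\rho\in R^c$ there is an automorphism of $R$ which preserves the ideal $(s)$ and takes the ideal $(g)$ to $(g+s^k\rho)$.
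\end{lemma}

\begin{proof}
By Cramer's rule, for every $\delta\in\mathfrak j$ there is a $q\times c$ matrix $L$ with $JL=\delta I$. So we can find such a matrix $L$ and a row $\gamma\in R^c$ with
\[ JL=(s^l-\gamma g)\,I. \]
Put $b=k-l\geq l+2$. For a column $w\in R^c$, consider the substitution $\psi(T)=T+s^bLw$. Since $b\geq2$, it is an automorphism of $R$, and $\psi(s)$ is $s$ times a unit. Taylor's formula gives
\begin{align*}
\psi(g)&=g+s^bJLw+s^{2b}Q(w)\\
&=(I-s^bw\gamma)\,g+s^k\big(w+s^{b-l}Q(w)\big),
\end{align*}
where $Q$ is a column of polynomials in $w$ with coefficients in $R$. The equation
\[ w=(I-s^bw\gamma)\,\rho-s^{b-l}Q(w) \]
can be solved by iteration, because every term on the right which involves $w$ is divisible by $s$. For this solution
\[ \psi(g)=(I-s^bw\gamma)(g+s^k\rho), \]
and the first factor is an invertible matrix.
\end{proof}

\begin{lemma}\label{presentation}
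Let $V\subset\AA^r$ be a reduced closed subscheme of pure dimension $r-m\geq1$ containing the origin. There are polynomials $f_1,\dots,f_m,h$ vanishing at the origin such that, with $V'$ the zero scheme of the $f_j$,
\begin{itemize}
\item[(1)] the Jacobian matrix of the $f_j$ has rank $m$ on $V'\setminus\{h=0\}$;
\item[(2)] $V$ is the schematic closure of $V'\setminus\{h=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the $f_j$ be general linear combinations of generators of the ideal of $V$. As $V$ is generically smooth of codimension $m$, their differentials are independent at a general point of each component of $V$. Near such a point $V'=V$. Let $\Sigma\subset V'$ be the union of the origin, the locus where the Jacobian matrix has rank less than $m$, and the irreducible components of $V'$ which are not components of $V$. This closed set contains no component of $V$. So there is a polynomial $h$ which vanishes on $\Sigma$ but not identically on any component of $V$. Then $V'\setminus\{h=0\}$ is smooth, and it is a dense open subscheme of the reduced scheme $V$.
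\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
After shrinking $V$, and multiplying it by $\AA^1$ if it has dimension zero, we may assume that $V$ is as in Lemma \ref{presentation} and that $o$ is the origin. Put $c=m+2$ and
\[ g=(f_1,\dots,f_m,\ s-h,\ t-s). \]
The zero scheme $Z_g\subset\AA^{r+2}$ is isomorphic to $V'$, and $s=t=h$ on it. The Jacobian matrix of $g$ has rank $c$ on $Z_g\setminus\{s=0\}$. By the Nullstellensatz, some power $s^l$ lies in the ideal generated by $g$ and the maximal minors of this matrix.

We now choose $k=2l+2$ and construct $X$ as in section 3. Let $p\in B=\AA^{r+2}\times B_0$ be any point over the origin. It lies on $Z_G$. Let $R=\widehat\cO_{B,p}$, with maximal ideal $\mathfrak m$.

Step 1. We compare $Z_G$ with $Z_g\times B_0$. Since $k\geq2$, we have $t^k-s^k\in\mathfrak m\,(t-s)=\mathfrak m\,g_c$. Proposition \ref{equations} therefore gives
\[ G=(I+A)\,g+s^k(\rho+\sigma) \]
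for a matrix $A$ with entries in $\mathfrak m$. Multiplying by $(I+A)^{-1}$, we get $(G)=(g+s^k\rho')$ for some $\rho'\in R^c$. By Lemma \ref{newton} there is an isomorphism
\begin{equation}\label{iso}
\widehat\cO_{M(X),p}=R/(G)\;\cong\;R/(g)=\widehat\cO_{Z_g\times B_0,\,p}
\end{equation}
which preserves the ideal generated by $s$.

Step 2. We pass to the main component. The equation $G_c=0$ reads
\[ t\,(1+t^{k-1}\sigma_c)=s\,(1-s^{k-1}\rho_c). \]
So near $p$ the locus $st\neq0$ in $Z_G$ is the locus $s\neq0$. By Proposition \ref{equations} this locus is reduced and consists of the orbits with irreducible domain. Its schematic closure is thus $M^0(X)$, and the ideal of $M^0(X)$ in $\cO_{M(X),p}$ consists of the elements killed by a power of $s$. By Lemma \ref{presentation}, the ideal defined in the same way on $Z_g\times B_0$ cuts out $V\times B_0$. The formation of these ideals commutes with completion, by flatness. Hence $p\in M^0(X)$, and \eqref{iso} induces
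\[ \widehat\cO_{M^0(X),p}\cong\widehat\cO_{V\times B_0,\,p}. \]
Two pointed schemes of finite type over $\CC$ with isomorphic completed local rings have a common \'etale neighbourhood \cite[Corollary 2.6]{artin}. So $M^0(X)$ has the singularity type of $(V,o)$ at $p$.

Step 3. If $V$ is normal, then $M^0(X)$ is a normal scheme in a neighbourhood of $p$. By Lemma \ref{chow} this neighbourhood is an open subset of the normalized Chow quotient.
\end{proof}

\begin{remark}
Let $V$ be a normal cone over an abelian surface. We obtain a Fano manifold with finitely many fixed points whose normalized Chow quotient is not Cohen-Macaulay. In particular its singularities are not rational, although all the geometric GIT quotients which it dominates have quotient singularities.
\end{remark}

\section{The virtual class and the Gromov-Witten invariants}

The virtual class of $M(X)$ is defined by the fixed part of the obstruction theory of $\ol M_{0,2}(X,\beta)$, as in \cite{gp}.

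\begin{proposition}\label{virtual}
In Corollary \ref{open}, assume that $S$ has pure codimension $m$ in $\AA^r$. Then the restriction of $[M(X)]^{vir}$ to $S\times B_0$ is $[S\times B_0]$.
\end{proposition}

\begin{proof}
By the normal bundle sequence of $X\subset Y$, the virtual tangent class of $\ol M_{0,2}(X,\beta)$ is the tangent bundle of $\ol M_{0,2}(Y,\beta)$ minus $c$ copies of the bundle with fibres $H^0(C,f^*\cO(d,1))$. The $i$-th copy is linearized so that $f^*F_i$, or equivalently $\theta_i$, is invariant.

The fixed part of each copy has constant rank on the connected variety $B$. Over an irreducible orbit an invariant section is determined by its value at $z=1$, and $\theta_i\neq0$. So this rank is one, and the virtual dimension of $M(X)$ along $Z_G$ is $\dim B-c$.

Here $c=m+2$, so $\dim B-c=\dim(S\times B_0)$. When the dimension of a scheme equals its virtual dimension, its virtual class is its fundamental class (see \cite{bf}).
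\end{proof}

This completes the proof of Theorem \ref{thmA}. We end by showing that the invariants of $X$ do not detect any of these singularities.

\begin{proposition}\label{deformation}
The variety $X$ of Definition \ref{defX} is $\CC^*$--equivariantly deformation equivalent to a variety $X_0$ on which the action extends to a strong torus action. The variety $X_0$ depends only on $c$, $e$ and $N$.
\end{proposition}

\begin{proof}
Replace every $P_i$ by $\varepsilon P_i$, with $\varepsilon\in\AA^1$. By the proof of Lemma \ref{fano} this gives a smooth projective family with a fibrewise action. Let $X_0$ be the fibre over $\varepsilon=0$.

Consider the torus with independent characters $a_{-1},\dots,a_N,b_0,\dots,b_c$. Let it act on $x_u$, $y_0$ and $y_{i,u}$ by $a_u$, $b_0$ and $b_i-da_u$ respectively. It preserves $X_0$, and we recover the given action by setting $a_u=u$, $b_0=0$ and $b_i=e+i$ for $i\geq1$.

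At a fixed point of $X_0$ exactly one coordinate $x_u$ is nonzero. The tangent weights along the base are $a_{u'}-a_u$ for $u'\neq u$. If the other nonzero coordinate is $y_0$, the weights along the fibre are
\[ b_j-b_0-da_{u'},\qquad 1\leq j\leq c,\quad u'\neq u. \]
Otherwise it is some $y_{i,u'}$ with $u'\neq u$, and the weights along the fibre are $b_0-b_i+da_{u'}$ and
\[ b_j-b_i+d(a_{u'}-a_{u''}),\qquad 1\leq j\leq c,\quad u''\neq u,\quad (j,u'')\neq(i,u'). \]
In both cases no two tangent weights are proportional. Hence there are finitely many orbits of dimension one.
\end{proof}

By deformation invariance, the equivariant Gromov-Witten invariants of $X$ in every genus are those of $X_0$. They are computed by the graph sums of \cite{ls}, and for fixed $c$, $e$ and $N$ they are independent of the polynomials $g_i$.

\end{document}
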